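\documentclass{amsart}

\title[Linear Sections]{Linear Sections of Fatou-Bieberbach Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\epsilon}

\begin{document}

\begin{abstract}
We prove that every open subset of the complex plane is exactly the
intersection of a complex line with a Fatou-Bieberbach domain in
$\CC^6$. We also prove that for $N\geq 3m+3$ the intersections of
$\CC^m$ with the Runge Fatou-Bieberbach domains in $\CC^N$ are
precisely the Runge open subsets of $\CC^m$.
\end{abstract}

\maketitle

\section{Introduction, Results and Notation}

A Fatou-Bieberbach domain is a domain $\Omega\subset\CC^N$,
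$\Omega\neq\CC^N$, that is biholomorphic to $\CC^N$. The subject of
this paper is the problem of deciding which sets occur as the
intersection of such a domain with a complex line or, more generally,
with a linear subspace. The problem goes back to Rosay and Rudin
\cite{rr}, who asked whether the intersection with a line can be
connected, whether it can have finitely many components, and whether it
can be a round disc. Globevnik \cite{gl2} showed that it can be a small
perturbation of a disc, and in \cite{gl1} he treated small
perturbations of a ball in a hyperplane. Wold \cite{w3} showed that the
round disc can be a connected component of the intersection. These
results prescribe the intersection either approximately or only in
part.

We solve the problem for lines completely when $N\geq 6$: every open
set occurs. For subspaces of dimension $m$ we solve it completely
within the class of Runge domains when $N\geq 3m+3$. To realize a given
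open set $D$ there are two things to be done:

\medskip

(a) Remove from the subspace enough hypersurfaces, none of them meeting
$D$, that the hull of a given compact subset of $D$ stays in $D$.

(b) Push whatever remains of the complement of $D$ to infinity, without
losing any point of $D$.

\medskip

Step (a) cannot be carried out with automorphisms. For this step we
combine a version of Wermer's polynomial map \cite{we} with the square
root of a Fatou-Bieberbach map into $\CC^*\times\CC$. (Maps into
$\CC^*\times\CC$ were used in another way by Wold \cite{w2} to find the
first Fatou-Bieberbach domain that is not Runge.) Step (b) is an
instance of the push-out method of Dixon and Esterle \cite{de}. The
scheme of absorbing an exhaustion of one set while expelling another,
after sending boundary points to infinity by means of poles, is that of
Wold \cite{w1}. Here it is carried out with shears, which we obtain
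from Bishop's construction of proper maps \cite{bi}.

Let $\Sigma\subset\CC^n$ be a closed complex submanifold of pure
dimension $m\geq 1$. We say that an open set $D\subset\Sigma$ is
\emph{admissible} if for each compact set $K\subset D$ there is a
function $g\in\OO(\Sigma)$ with no zeros in $D$ such that the
holomorphically convex hull of $K$ in the Stein manifold
$\Sigma\setminus g^{-1}(0)$ is contained in $D$.

\begin{theorem}\label{main}
Let $D\subset\Sigma$ be admissible, and let $k=2m+3$. There is an
injective holomorphic map
$$
\psi\colon\CC^n\times\CC^k\rightarrow\CC^n\times\CC^k,\qquad
\psi(z,y)=(z,h(z,y)),
$$
whose image is a Fatou-Bieberbach domain $\Omega$ with
$$
\Omega\cap(\Sigma\times\{0\})=D\times\{0\}.
$$
If $D$ contains the polynomially convex hull of each of its compact
subsets, then $\Omega$ can be chosen to be Runge.
\end{theorem}

\begin{theorem}\label{line}
Let $N\geq 6$, and let $D\subset\CC$ be any open set. There is a
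Fatou-Bieberbach domain $\Omega\subset\CC^N$ such that
$\Omega\cap(\CC\times\{0\})=D\times\{0\}$.
\end{theorem}

Thus a Fatou-Bieberbach domain may meet a line in a round annulus, and
it may contain the whole line except for a single point, or except for
a given Cantor set. In the next theorem an open set is called Runge if
it contains the polynomially convex hull of each of its compact
subsets. Equivalently, it is pseudoconvex and its holomorphic functions
are locally uniform limits of polynomials.

\begin{theorem}\label{runge}
Let $N\geq 3m+3$, and let $D\subset\CC^m$ be open. There is a Runge
Fatou-Bieberbach domain $\Omega\subset\CC^N$ such that
$\Omega\cap(\CC^m\times\{0\})=D\times\{0\}$ if and only if $D$ is
Runge.
\end{theorem}

\begin{theorem}\label{hyp}
Let $N\geq 3m+3$, and let $D\subset\CC^m$ be open. Assume that for each
$p\in\partial D$ there is an entire function that vanishes at $p$ and
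has no zeros in $D$. Then there is a Fatou-Bieberbach domain
$\Omega\subset\CC^N$ such that
$\Omega\cap(\CC^m\times\{0\})=D\times\{0\}$.
\end{theorem}

Theorem \ref{runge} applies to the ball and to all other convex
domains. Theorem \ref{hyp} applies to lineally convex domains, to the
Hartogs triangle, and to the complement of any closed complex
hypersurface. No assumption is made on the regularity of $\partial D$.

We do not claim that the bounds on $N$ are optimal. The proof needs the
extra variables, and it does not settle the problem for lines in
$\CC^2$. Also, every linear section of a Fatou-Bieberbach domain is
pseudoconvex, and for $m\geq 2$ we do not know whether all pseudoconvex
open sets occur.

\medskip

Throughout, $|\cdot|$ is the maximum norm, and $P_r$ is the closed
polydisc of radius $r$ centered at the origin of whichever space
$\CC^d$ is under consideration. For a compact set $K$ in a Stein
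manifold $X$ we write $\widehat K_X$ for its $\OO(X)$-convex hull. We
fix $\Sigma$ and $k=2m+3$ as above, and we write points of
$\CC^n\times\CC^k$ as $(z,y)$, where
$$
y=(a,w,b)\in\CC^{m+1}\times\CC\times\CC^{m+1}.
$$
The same letters are used for the components of a map into $\CC^k$. A
\emph{vertical embedding} is an injective holomorphic self-map of
$\CC^n\times\CC^k$ that preserves the coordinate $z$. The graph of a
map $s$ defined on an open set $X\subset\Sigma$ is denoted by
$\Gamma(s)=\{(z,s(z));z\in X\}$.

\section{Hulls, Extensions and Proper Maps}

We collect here three lemmas. The first two are standard.

\begin{lemma}\label{clopen}
Let $K$ be a compact set in a Stein manifold $X$, and let $C$ be a
relatively open and closed subset of $\widehat K_X$ that contains $K$.
Then $C=\widehat K_X$.
\end{lemma}
\begin{proof}
By the Oka-Weil theorem there is an $f\in\OO(X)$ with $|f|<1/2$ on $C$
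and $|f-1|<1/2$ on $\widehat K_X\setminus C$. Since $K\subset C$ we
have $|f|<1/2$ on all of $\widehat K_X$, so the second set is empty.
\end{proof}

\begin{lemma}\label{ext}
Let $\Gamma\subset\CC^d$ be a closed complex submanifold, let $0<r<R$,
and let $\e>0$. There is a $\delta>0$ such that each
$f\in\OO(\Gamma)$ with $|f|<\delta$ on $\Gamma\cap P_R$ extends to an
entire function $F$ with $|F|<\e$ on $P_r$.
\end{lemma}
\begin{proof}
Let $Q$ be the interior of $P_R$. By Cartan's Theorem B the restriction
map $\OO(Q)\rightarrow\OO(\Gamma\cap Q)$ is surjective, and so it is
open. Hence there is a $\delta>0$ such that, if $|f|<\delta$ on
$\Gamma\cap Q$, then $f|_{\Gamma\cap Q}$ has an extension
$F_1\in\OO(Q)$ with $|F_1|<\e/2$ on $P_r$. Let $F_2$ be any entire
extension of $f$. Then $F_1-F_2$ vanishes on $\Gamma\cap Q$. By
Theorems A and B we may write $F_1-F_2=\sum_{i=1}^l\alpha_iq_i$ near
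$P_r$, where the $q_i$ are entire functions vanishing on $\Gamma$ and
the $\alpha_i$ are holomorphic near $P_r$. Put
$F=F_2+\sum_i\tilde\alpha_iq_i$, where the $\tilde\alpha_i$ are
polynomials sufficiently close to the $\alpha_i$ on $P_r$.
\end{proof}

For the third lemma we need Bishop's theorem on special analytic
polyhedra (\cite{bi}, see also \cite[Chapter VII]{gr}): \emph{Let $X$
be a Stein manifold of pure dimension $m$, let $K\subset X$ be compact
and $\OO(X)$-convex, and let $U$ be a neighborhood of $K$. Then there
are a holomorphic map $q\colon X\rightarrow\CC^m$ and a union $Q$ of
connected components of $\{|q|<1\}$ such that
$K\subset Q\subset\subset U$.} Note that $|q|=1$ on $\partial Q$. The
argument below is the classical construction of proper maps (compare
\cite{bi} and \cite[Section 5.3]{ho}). We include it because we need
the lower bound everywhere outside $U$, and not only near infinity.

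\begin{lemma}\label{large}
Let $X$ be a Stein manifold of pure dimension $m$, let $L\subset X$ be
compact and $\OO(X)$-convex, and let $U$ be a neighborhood of $L$. For
any continuous function $\tau\colon X\rightarrow\RR$ and any $\delta>0$
there is a holomorphic map $\Psi\colon X\rightarrow\CC^{m+1}$ with
$|\Psi|<\delta$ on $L$ and $|\Psi|>\tau$ on $X\setminus U$.
\end{lemma}
\begin{proof}
We may assume that $\delta<1$. By Bishop's theorem we can choose
$\OO(X)$-convex compact sets $K_i$ exhausting $X$, with $K_1=L$, and
polyhedra $Q_i$ defined by maps $q_i\colon X\rightarrow\CC^m$, such
that
$$
K_i\subset Q_i,\qquad\overline Q_i\subset K_{i+1},\qquad
Q_1\subset U.
$$
Choose an increasing sequence $M_i\rightarrow\infty$ with $M_1\geq 1$
and $M_i\geq\tau$ on $Q_{i+1}$.

Let $c_i>1$ be such that $c_i|q_i|<1$ on $K_i$. We define
$u_i\colon X\rightarrow\CC^m$ inductively by raising each component of
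$c_iq_i$ to so high a power that
$$
|u_i|<2^{-i}\delta\ \text{ on }K_i,\qquad
|u_i|>M_i+1+|u_1+\dots+u_{i-1}|\ \text{ on }\partial Q_i.
$$
Then $u=\sum_i u_i$ is holomorphic on $X$, we have $|u|<\delta$ on $L$,
and $|u|>M_i$ on $\partial Q_i$. It follows that the disjoint sets
$$
H_i=\{z\in Q_i;|u(z)|\leq M_i\},\qquad
G_i=\{z\in Q_{i+1}\setminus Q_i;|u(z)|\leq M_i\}
$$
are compact. Their union is relatively open in $\{|u|\leq M_i\}$, a set
that contains its hull, so $H_i\cup G_i$ is $\OO(X)$-convex by Lemma
\ref{clopen}. Moreover $L\subset H_1$ and
$H_i\cup G_i\subset H_{i+1}$, and every compact subset of $X$ lies in
some $H_i$.

By the Oka-Weil theorem we may choose functions $v_i\in\OO(X)$
inductively such that
$$
|v_i|<2^{-i}\delta\ \text{ on }H_i,\qquad
|v_i|>M_i+1+|v_1+\dots+v_{i-1}|\ \text{ on }G_i.
$$
Then $v=\sum_i v_i$ is holomorphic on $X$, with $|v|<\delta$ on $L$ and
$|v|>M_i$ on $G_i$. Put $\Psi=(u,v)$. A point $z\notin U$ lies in
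$Q_{i+1}\setminus Q_i$ for some $i$. Either $|u(z)|>M_i$, or
$z\in G_i$ and $|v(z)|>M_i$. In both cases $|\Psi(z)|>\tau(z)$.
\end{proof}

\section{Vertical Embeddings and Graphs}

The map $\psi$ in Theorem \ref{main} will be a limit of vertical
embeddings, and the preimage of $\Sigma\times\{0\}$ under each of them
will be a graph over an open subset of $\Sigma$. In this section we
describe two ways of changing such a graph by a map that is close to
the identity on a given polydisc. They correspond to (a) and (b) in the
introduction.

\begin{lemma}\label{root}
There are entire functions $\sigma$ and $\xi$ on $\CC^2$ such that
$\sigma$ has no zeros and the map
$(\sigma^2,\xi)\colon\CC^2\rightarrow\CC^2$ is injective.
\end{lemma}
\begin{proof}
It is well known that there are Fatou-Bieberbach domains in
$\CC^*\times\CC$, see \cite{rr}. For instance, the automorphism
$$
(x_1,x_2)\mapsto\Big(x_1e^{x_2},\frac{x_2+1-x_1e^{x_2}}{4}\Big)
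$$
preserves the line $\{x_1=0\}$ and fixes the point $(1,0)$, where both
eigenvalues of its derivative are $1/2$. The basin of attraction of
this point misses the line, and it is biholomorphic to $\CC^2$
\cite[Appendix]{rr}. Write a biholomorphism from $\CC^2$ onto the basin
as $(e^{2\lambda},\xi)$, and put $\sigma=e^\lambda$.
\end{proof}

\begin{proposition}\label{poles}
Let $X\subset\Sigma$ be a Stein open set, and let
$s=(a,w,b)\colon X\rightarrow\CC^k$ be a holomorphic map such that
$\Gamma(a)$ is closed in $\CC^n\times\CC^{m+1}$. Let $r,\e>0$, and let
$g\in\OO(\CC^n)$ have no zeros on the set
$$
A=\{z\in X;(z,a(z))\in P_{r+1}\}.
$$
Put $X'=X\setminus g^{-1}(0)$. Then there are a function
$w'\in\OO(X')$ and a vertical embedding $\Theta$ such that the
following hold, where $s'=(a,w',b)\colon X'\rightarrow\CC^k$:

\medskip

(i) $|\Theta-\id|<\e$ on $P_r$,

(ii) $\Theta^{-1}(\Gamma(s))=\Gamma(s')$,

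(iii) the graph $\Gamma(a,w')$ over $X'$ is closed in
$\CC^n\times\CC^{m+2}$.
\end{proposition}
\begin{proof}
Only the three coordinates $c=(w,\beta)$, where $\beta=(b_1,b_2)$, will
be changed. With $\sigma$ and $\xi$ as in Lemma \ref{root}, define
$W_z\colon\CC^3\rightarrow\CC^3$ for $z\in\CC^n$ by
$$
W_z(w,\beta)=\Big(w\big(2\sigma(\beta)+g(z)w\big),\
\sigma(\beta)+g(z)w,\ \xi(\beta)\Big).
$$
We claim that $W_z$ is injective. If $W_z(w,\beta)=(v,u,x)$, then
$$
(u^2-g(z)v,\,x)=(\sigma(\beta)^2,\xi(\beta)),
$$
and this determines $\beta$. If $g(z)\neq 0$ we then have
$w=(u-\sigma(\beta))/g(z)$, and if $g(z)=0$ we have
$w=v/(2\sigma(\beta))$. This proves the claim.

In particular the derivative $\Lambda_z$ of $W_z$ at the origin is
invertible, and it depends holomorphically on $z$. For $t>0$ we let
$J_t$ be the vertical embedding that acts on the coordinates $c$ by
$$
c\mapsto t^{-1}\Lambda_z^{-1}\big(W_z(tc)-W_z(0)\big)
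$$
and leaves the remaining coordinates unchanged. Then
$J_t\rightarrow\id$ uniformly on compact sets as $t\rightarrow 0$.

Since $\Gamma(a)$ is closed, the set $A$ is compact, and it is
$\OO(X)$-convex by its definition. Let $\delta\in(0,1)$ be given by
Lemma \ref{ext} for the submanifold $\Gamma(a)$, the radii
$r+\frac12$ and $r+1$, and the number $\e/2$. Fix $t$ so small that
$|J_t-\id|<\min\{1,\e,\delta\}/2$ on the compact set
$$
P_r\cup\{(z,y);z\in A,\ |y-s(z)|\leq 1\}.
$$
For $z\in X$ write $\sigma_0(z)=\sigma(t\beta(z))$ and
$\xi_0(z)=\xi(t\beta(z))$. The function $tw+2\sigma_0/g$ is holomorphic
near $A$. By the Oka-Weil theorem there is an $f\in\OO(X)$ so close to
it on $A$ that the function
$$
w'=\frac{1}{t}\Big(f-\frac{2\sigma_0}{g}\Big)\in\OO(X')
$$
satisfies $|w'-w|<\delta/2$ on $A$.

To prove (iii), let $z_\nu\in X'$ be a sequence for which
$(z_\nu,a(z_\nu),w'(z_\nu))$ converges. Since $\Gamma(a)$ is closed,
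the limit $z$ of $z_\nu$ lies in $X$. We have $\sigma_0(z)\neq 0$, so
if $g(z)$ were zero the sequence $w'(z_\nu)$ would be unbounded. Hence
$z\in X'$, and (iii) follows.

For $z\in X'$ we have $g\,tw'=gf-2\sigma_0$, and therefore
$$
(*)\qquad W_z\big(tw'(z),t\beta(z)\big)
=\big(f(gf-2\sigma_0),\ gf-\sigma_0,\ \xi_0\big)(z).
$$
The right hand side is holomorphic on all of $X$. Substituting it for
$W_z(tc)$ in the definition of $J_t$, we get a holomorphic map
$\tilde s\colon X\rightarrow\CC^k$ such that
$$
J_t(z,s'(z))=(z,\tilde s(z))\quad\text{for }z\in X'.
$$

Now let $z\in X$ be a point with $g(z)=0$. We claim that
$(z,\tilde s(z))$ is not in the image of $J_t$. Otherwise the right
hand side of $(*)$ would be equal to $W_z(w_1,\beta_1)$ for some
$(w_1,\beta_1)\in\CC\times\CC^2$. Comparing the last two coordinates we
would get
$$
\sigma(\beta_1)=-\sigma(t\beta(z)),\qquad
\xi(\beta_1)=\xi(t\beta(z)).
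$$
Since $(\sigma^2,\xi)$ is injective this gives $\beta_1=t\beta(z)$, and
so $\sigma(\beta_1)=0$, which is impossible. As $J_t$ is injective we
conclude that
$$
J_t^{-1}(\Gamma(\tilde s))=\Gamma(s').
$$

The maps $s$ and $\tilde s$ differ only in their $c$-components, which
we denote by $c(z)$ and $\tilde c(z)$. On $A$ we have
$$
|s-\tilde s|\leq|s-s'|+|s'-\tilde s|<\delta.
$$
By the choice of $\delta$ there is an entire map
$F\colon\CC^n\times\CC^{m+1}\rightarrow\CC^3$ such that
$F(z,a(z))=c(z)-\tilde c(z)$ for all $z\in X$, and such that
$|F|<\e/2$ on $P_{r+1/2}$. Let $S$ be the shear that adds $F(z,a)$ to
the coordinates $c$. It is an automorphism, and it maps
$\Gamma(\tilde s)$ onto $\Gamma(s)$. So $\Theta=S\circ J_t$ satisfies
(ii). It also satisfies (i), because $J_t(P_r)\subset P_{r+1/2}$.
\end{proof}

\begin{proposition}\label{push}
Let $X\subset\Sigma$ be a Stein open set, and let
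$s=(a,w,b)\colon X\rightarrow\CC^k$ be a holomorphic map such that
$\Gamma(a,w)$ is closed in $\CC^n\times\CC^{m+2}$. Let $r,R,\e>0$, let
$L\subset X$ be an $\OO(X)$-convex compact set containing
$$
\{z\in X;(z,a(z),w(z))\in P_{r+1}\},
$$
and let $U\subset\subset X$ be a neighborhood of $L$. Then there are a
proper holomorphic map $b'\colon X\rightarrow\CC^{m+1}$ and a vertical
automorphism $\Theta$ such that the following hold:

\medskip

(i) $|\Theta-\id|<\e$ on $P_r$,

(ii) $\Theta^{-1}(\Gamma(s))=\Gamma(a,w,b')$,

(iii) $|b'-b|<1$ on $L$, and $|b'|>R$ on $X\setminus U$.
\end{proposition}
\begin{proof}
Let $\delta\in(0,1)$ be given by Lemma \ref{ext} for the submanifold
$\Gamma(a,w)$, the radii $r$ and $r+1$, and the number $\e$. Let
$\rho\geq 0$ be a continuous exhaustion function on $X$. Lemma
\ref{large} gives a holomorphic map
$\Psi\colon X\rightarrow\CC^{m+1}$ with $|\Psi|<\delta$ on $L$ and
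$|\Psi|>|b|+R+\rho$ on $X\setminus U$. The map $b'=b+\Psi$ is proper
and satisfies (iii).

By the choice of $\delta$ there is an entire map
$F\colon\CC^n\times\CC^{m+2}\rightarrow\CC^{m+1}$ such that
$F(z,a(z),w(z))=\Psi(z)$ for all $z\in X$, and such that $|F|<\e$ on
$P_r$. The shear
$$
\Theta(z,a,w,b)=\big(z,a,w,b-F(z,a,w)\big)
$$
satisfies (i) and (ii).
\end{proof}

The interchange of the blocks $a$ and $b$ is a linear isometry, so both
propositions remain valid with the roles of $a$ and $b$ reversed.

\section{Proof of Theorem \ref{main}}

If $D=\Sigma$ or $D=\emptyset$, we take $\Omega=\CC^n\times\Omega_0$,
where $\Omega_0\subset\CC^k$ is a Runge Fatou-Bieberbach domain,
translated so as to contain or to omit the origin. Assume from now on
that both $D$ and the closed set $V=\Sigma\setminus D$ are nonempty.
Let $\emptyset=D_0\subset D_1\subset D_2\subset\cdots$ be compact sets
whose union is $D$.

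We will construct, for $j=0,1,2,\dots$, a vertical embedding $\psi_j$,
a radius $r_j\geq j+1$, a function $f_j\in\OO(\Sigma)$ with no zeros in
$D$, and a holomorphic map
$$
s_j=(a_j,w_j,b_j)\colon X_j\rightarrow\CC^k,\qquad
X_j=\Sigma\setminus f_j^{-1}(0).
$$
The induction hypothesis $I_j$ consists of the following statements:

\medskip

(1) $\psi_j^{-1}(\Sigma\times\{0\})=\Gamma(s_j)$.

(2) One of the maps $a_j,b_j\colon X_j\rightarrow\CC^{m+1}$ is proper
and has norm greater than $r_j+1$ at every point of $X_j\setminus D$.

(3) For $z\in D_j$ the point $(z,s_j(z))$ lies in the interior of
$P_{r_j}$.

\medskip

To begin, let $f_0=1$ and $r_0=1$. Apply Lemma \ref{large} on $\Sigma$,
with $L$ a point of $D$, with $U\subset\subset D$, and with an
exhaustion function $\tau\geq 2$. This gives a proper map
$a_0\colon\Sigma\rightarrow\CC^{m+1}$ with $|a_0|>2$ on $V$. Extend it
holomorphically to $\CC^n$, and put $s_0=(a_0,0,0)$ and
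$\psi_0(z,y)=(z,y-s_0(z))$. Then $I_0$ holds.

\medskip

\emph{Claim: If $I_j$ holds and $\eta>0$, we can achieve $I_{j+1}$ with
$|\psi_{j+1}-\psi_j|<\eta$ on $P_{r_j}$.}

\medskip

By symmetry we may assume that $a_j$ is the map in (2). Then
$\Gamma(a_j)$ is closed, and
$$
A=\{z\in X_j;(z,a_j(z))\in P_{r_j+1}\}
$$
is a compact subset of $D$. Let $K=A\cup D_{j+1}$. Let $g$ be a
function for $K$ as in the definition of an admissible set, and extend
it holomorphically to $\CC^n$. Put $f_{j+1}=f_jg$, so that
$X_{j+1}=X_j\setminus g^{-1}(0)$.

Proposition \ref{poles} gives a vertical embedding $\Theta_1$ and a
holomorphic map $s'=(a_j,w',b_j)$ on $X_{j+1}$ such that
$\Theta_1^{-1}(\Gamma(s_j))=\Gamma(s')$ and such that
$\Gamma(a_j,w')$ is closed. We take $\Theta_1$ so close to the identity
on $P_{r_j}$ that $|\psi_j\circ\Theta_1-\psi_j|<\eta/2$ there.

Let $L=\widehat K_{X_{j+1}}$. Since
$X_{j+1}\subset\Sigma\setminus g^{-1}(0)$, the set $L$ is contained in
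the hull of $K$ in $\Sigma\setminus g^{-1}(0)$, and hence in $D$.
Choose a neighborhood $U\subset\subset D$ of $L$, and choose
$r_{j+1}\geq r_j+1$ so large that
$$
|(z,s'(z))|<r_{j+1}-1\quad\text{for all }z\in L.
$$
Since $L\supset A$, we may apply Proposition \ref{push} to $s'$ with
$r=r_j$ and $R=r_{j+1}+1$. We get a proper map $b'$ and a vertical
automorphism $\Theta_2$, which we take so close to the identity on
$P_{r_j}$ that
$$
|\psi_j\circ\Theta_1\circ\Theta_2-\psi_j\circ\Theta_1|<\eta/2
\quad\text{on }P_{r_j}.
$$
Put $\psi_{j+1}=\psi_j\circ\Theta_1\circ\Theta_2$ and
$s_{j+1}=(a_j,w',b')$. Then (1) follows from part (ii) of the two
propositions. By part (iii) of Proposition \ref{push}, statement (2)
holds for $b_{j+1}=b'$, and (3) holds because $D_{j+1}\subset L$. This
proves the claim.

\medskip

We now pass to the limit. By (1) and (2), the compact set
$\psi_j(P_{r_j})$ is disjoint from the closed set $V\times\{0\}$. By
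(1) and (3), the compact set $D_j\times\{0\}$ lies in the image under
$\psi_j$ of the interior of $P_{r_j}$. Using Rouch\'e's theorem and the
Cauchy estimates, we find a number $d_j\in(0,1)$ such that every entire
map $\psi$ with $|\psi-\psi_j|\leq d_j$ on $P_{r_j}$ satisfies
$$
(**)\qquad \psi(P_{r_j})\cap(V\times\{0\})=\emptyset,\qquad
D_j\times\{0\}\subset\psi(P_{r_j}),\qquad\det\psi'(0)\neq 0.
$$
We choose $d_j$ as soon as $\psi_j$ has been constructed, with
$d_j\leq d_{j-1}/2$ for $j\geq 1$, and then we apply the claim with
$\eta=d_j/2$.

The sequence $\psi_j$ converges uniformly on compact sets to an entire
map $\psi$ that preserves $z$, and $|\psi-\psi_j|\leq d_j$ on $P_{r_j}$
for every $j$. So $(**)$ holds for every $j$. A locally uniform limit
of injective holomorphic self-maps of $\CC^{n+k}$ is injective unless
its Jacobian vanishes identically, and hence $\psi$ is injective. Let
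$\Omega$ be its image. The polydiscs $P_{r_j}$ exhaust $\CC^{n+k}$, so
by $(**)$ we have
$$
\Omega\cap(\Sigma\times\{0\})=D\times\{0\}.
$$
Since $V$ is nonempty, $\Omega$ is a Fatou-Bieberbach domain.

Finally, assume that $D$ contains the polynomially convex hull of each
of its compact subsets. Then we may take $g=1$ at every step, and we
may replace the application of Proposition \ref{poles} by the choice
$\Theta_1=\id$ and $s'=s_j$. (The graph $\Gamma(a_j,w_j)$ is closed
because $\Gamma(a_j)$ is.) All the maps $\psi_j$ are then
automorphisms. By Rouch\'e's theorem, any compact subset of $\Omega$
lies in $\psi_j(P_r)$ for some fixed $r$ and all large $j$. It follows
that $\psi_j^{-1}\rightarrow\psi^{-1}$ uniformly on compact subsets of
$\Omega$. So each $f\in\OO(\Omega)$ is the limit of the entire
functions $(f\circ\psi)\circ\psi_j^{-1}$. Since $\Omega$ is
pseudoconvex, it is Runge. $\square$

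\section{Proofs of Theorems \ref{line}, \ref{runge} and \ref{hyp}}

Theorems \ref{line} and \ref{hyp} rest on the following criterion.

\begin{lemma}\label{adm}
Let $D\subset\Sigma$ be open. Assume that for each point $p$ in the
boundary $\partial D$ of $D$ in $\Sigma$ there is a function
$g_p\in\OO(\Sigma)$ that vanishes at $p$ and has no zeros in $D$. Then
$D$ is admissible.
\end{lemma}
\begin{proof}
Let $K\subset D$ be compact and nonempty. For $p\in\partial D$ the set
$$
U_p=\{z\in\Sigma;|g_p(z)|<\min_K|g_p|\}
$$
is a neighborhood of $p$. Cover the compact set
$\widehat K_\Sigma\cap\partial D$ by finitely many sets
$U_{p_1},\dots,U_{p_l}$, and put $g=g_{p_1}\cdots g_{p_l}$ and
$X=\Sigma\setminus g^{-1}(0)$. The functions $1/g_{p_i}$ are
holomorphic on $X$, so $\widehat K_X$ misses each $U_{p_i}$. As
$\widehat K_X\subset\widehat K_\Sigma$, it follows that $\widehat K_X$
misses $\partial D$. Hence $\widehat K_X\cap D$ is relatively open and
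closed in $\widehat K_X$, and Lemma \ref{clopen} gives
$\widehat K_X\subset D$.
\end{proof}

\emph{Proof of Theorem \ref{hyp}:} By Lemma \ref{adm} the set $D$ is
admissible in $\Sigma=\CC^m$. Theorem \ref{main} with $n=m$ gives the
required domain in $\CC^{3m+3}$. For larger $N$ we take its product
with $\CC^{N-3m-3}$. $\square$

\medskip

\emph{Proof of Theorem \ref{line}:} Apply Theorem \ref{hyp} with $m=1$,
using the function $z-p$ for the point $p\in\partial D$. $\square$

\medskip

\emph{Proof of Theorem \ref{runge}:} If $D$ is Runge, it is admissible
with $g=1$. The last statement of Theorem \ref{main} gives a Runge
domain in $\CC^{3m+3}$, and its product with $\CC^{N-3m-3}$ is again
Runge. Conversely, let $\Omega$ be Runge, and let $K$ be a compact
subset of $\Omega\cap(\CC^m\times\{0\})$. The polynomially convex hull
of $K$ lies both in $\Omega$ and in $\CC^m\times\{0\}$. So the
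intersection is Runge. $\square$

\begin{remark}
On an open Riemann surface every point is the only zero of some
holomorphic function. By Lemma \ref{adm}, Theorem \ref{main} therefore
applies to every open subset of every smooth closed complex curve
$\Sigma\subset\CC^n$. Taking $\Sigma=\CC\times\mathbb{Z}\subset\CC^2$,
we see that any sequence of open subsets of the plane can be realized
simultaneously, on parallel lines, by one Fatou-Bieberbach domain in
$\CC^7$.
\end{remark}

\begin{remark}
Let $E\subset\CC$ be any closed set. Theorem \ref{main} and Lemma
\ref{adm} give an entire map $h\colon\CC\times\CC^5\rightarrow\CC^5$
such that each $h(z,\cdot)$ is injective, and such that $h(z,\cdot)$
omits the origin exactly when $z\in E$. For a scalar entire function of
two variables, Lelong \cite{le} showed that the corresponding set is
either polar or the whole plane.
\end{remark}

\end{document}
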